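\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{{\rm Tr}}

\begin{document}

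\title{Quasi-Variational Inequalities with Non-Local Drivers:\\ The Exact Range of Non-Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasi-variational inequalities of impulse control whose driver is a functional of the unknown, together with the associated systems of reflected backward stochastic differential equations (BSDEs). Perninge proved that both are well posed among continuous functions of polynomial growth when, from a point $x$, neither the driver nor the impulses reach beyond the ball of radius $|x|\vee K$. We replace this radius by $R(|x|)$ for the driver and $G(|x|)$ for the impulses, and find an explicit condition on $(R,G)$ that is necessary and sufficient for well-posedness for all data. When $R(r)/r$ and $G(r)/r$ are eventually monotone, it reads $R(r)=r(\log r)^{o(1)}$ and $G(r)=r+O(r^{-m})$ for every $m$. Sufficiency follows from a weighted theorem that also allows drivers of infinite range, translation impulses and costs that may vanish, and that gives uniqueness among discontinuous solutions.
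\end{abstract}

\section{Introduction}
This paper concerns the quasi-variational inequality (QVI)
\begin{align}\label{eq:qvi}
\begin{cases}
\min\{v(t,x)-\mcM v(t,x),\,-v_t(t,x)-\mcL v(t,x)-f(t,x,v(t,\cdot),\sigma^\top(t,x)\nabla v(t,x))\}=0,\\
\quad (t,x)\in[0,T)\times\R^n,\\
v(T,x)=\psi(x),
\end{cases}
\end{align}
whose driver $f$ depends on the whole function $v(t,\cdot)$, with no monotonicity assumed. The obstacle is $\mcM v(t,x):=\sup_{b\in U}\{v(t,\Gamma(t,x,b))-\ell(t,x,b)\}$, and $\mcL:=a\cdot\nabla+\frac12\trace(\sigma\sigma^\top D^2)$ generates the diffusion
\begin{align*}
X^{t,x}_s=x+\int_t^s a(r,X^{t,x}_r)dr+\int_t^s\sigma(r,X^{t,x}_r)dW_r.
\end{align*}
The probabilistic counterpart of \eqref{eq:qvi} is the family of reflected BSDEs
\begin{align}\label{eq:syst}
\begin{cases}
Y^{t,x}_s=\psi(X^{t,x}_T)+\int_s^T f(r,X^{t,x}_r,\bar Y(r,\cdot),Z^{t,x}_r)dr-\int_s^T Z^{t,x}_r dW_r+K^{t,x}_T-K^{t,x}_s,\quad s\in[t,T],\\
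Y^{t,x}_s\geq\mcM\bar Y(s,X^{t,x}_s),\quad s\in[t,T],\qquad \int_t^T(Y^{t,x}_s-\mcM\bar Y(s,X^{t,x}_s))dK^{t,x}_s=0,
\end{cases}
\end{align}
which are coupled through the function $\bar Y(t,x):=Y^{t,x}_t$.

Perninge \cite[Theorem 4.5]{P23} proved that \eqref{eq:qvi} has exactly one continuous viscosity solution of polynomial growth, and that this solution is given by \eqref{eq:syst}. His hypotheses include $\inf\ell>0$ and a restriction on each of the two non-local terms,
\begin{align}\label{eq:reach}
|f(t,x,g,z)-f(t,x,\tilde g,\tilde z)|\leq k_f\Big(\sup_{|x'|\leq R(|x|)}|g(x')-\tilde g(x')|+|z-\tilde z|\Big),\qquad |\Gamma(t,x,b)|\leq G(|x|),
\end{align}
with $R(r)=G(r)=r\vee K_\Gamma$ for a constant $K_\Gamma$. Outside a fixed ball, both terms must therefore point inwards. This already excludes the drivers $g(x+1)$ and $g(2x)$. The same radius is used in the later extensions to double obstacle problems \cite{P24a,P24b}.

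Outward non-locality has been treated for drivers of special form. For the classical QVIs of impulse control \cite{BL}, where the driver is local and convex, uniqueness can be obtained by taking convex combinations with a strict supersolution, as in Ishii \cite{Ishii} and Seydel \cite{Seydel}. QVIs with local drivers are represented by BSDEs with constrained jumps in \cite{KMPZ}. Non-monotone drivers of integral type, with a given obstacle or with switching obstacles, are studied in \cite{HM,HMN19,HMN26}; the last of these allows infinite L\'evy measures, which we do not consider. Parabolic equations without obstacle that depend on the unknown in a ball of fixed radius around $x$ appear in \cite{Top}. These works give sufficient conditions, and we know of no earlier result that identifies how far the non-local terms in \eqref{eq:qvi} may reach.

Our main result, Theorem~\ref{thm:exact}, answers this question for all continuous non-decreasing $R$ and $G$ with $R(r),G(r)\geq r$. Problems \eqref{eq:qvi} and \eqref{eq:syst} are well posed in the class of polynomial growth, for all data satisfying \eqref{eq:reach} and $\inf\ell>0$, if and only if $(R,G)$ satisfies the covering condition \eqref{eq:C}. If it fails, there are data for which \eqref{eq:qvi} has no solution of polynomial growth. When $R(r)/r$ and $G(r)/r$ are monotone for large $r$, the condition says that
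\begin{align}\label{eq:regular}
R(r)\leq r(\log r)^{\eps}\quad\text{and}\quad G(r)\leq r+r^{-1/\eps}\qquad\text{for every $\eps>0$ and all $r\geq r_\eps$.}
\end{align}
The driver may thus reach much further than the impulses. Uniqueness also fails for $R(r)=r(\log r)^\theta$ and for $G(r)=r+r^{-m}$, whatever the values of $\theta,m>0$.

Sufficiency rests on Theorem~\ref{thm:general}, which treats an individual equation and makes no radial assumption. Given a Lyapunov function $w$, it yields existence, uniqueness and the representation \eqref{eq:syst} among functions that are $o(w)$, continuous or not. The bound $\inf\ell>0$ is replaced there by a no-free-loop condition, which is implied by the one in \cite{P24a}. As in \cite{P23}, we first freeze the non-local argument, solve the resulting problem by iterating obstacle problems, and then use a contraction. Outward impulses create a new difficulty. Adding a multiple of $w$ to a supersolution $v$ may destroy the inequality $v\geq\mcM v$, and convex combinations are unavailable since $f$ is not convex in $z$. We use instead a concave, positively homogeneous function of $(v,w)$. This combines the idea of \cite{Ishii,Seydel} with a change of unknown of the kind used for equations with quadratic gradient terms \cite{Kob}.

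Section~\ref{sec:prel} contains the notation, the assumptions and the facts on reflected BSDEs that we need. Local drivers are treated in Section~\ref{sec:local} and non-local ones in Section~\ref{sec:general}. The characterization of $(R,G)$ is proved in Section~\ref{sec:exact}. The comparison estimate on which Sections~\ref{sec:local} and~\ref{sec:general} rely is proved in the appendix.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We fix $T>0$, integers $n,d\geq1$ and a $d$-dimensional Brownian motion $W$ on a complete probability space.
\begin{itemize}
\item We write $Q:=[0,T]\times\R^n$ and $\mcA:=-\partial_t-\mcL$. The first coordinate vector is $e_1$, and $C$ is a constant whose value may vary.
\item $\Pi^g$ is the set of Borel functions $\varphi$ on $Q$ with $|\varphi(t,x)|\leq C(1+|x|^p)$ for some $C$ and $p$. For a positive function $w$, the set $\Pi^w$ consists of those $\varphi\in\Pi^g$ for which $\varphi/w\to0$ as $|x|\to\infty$, uniformly in $t$. The subsets of continuous functions are $\Pi^g_c$ and $\Pi^w_c$.
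\item $\varphi^*$ and $\varphi_*$ are the smallest upper semi-continuous (u.s.c.) majorant and the largest lower semi-continuous (l.s.c.) minorant of $\varphi$, with respect to all its variables.
\item Processes on $[t,T]$ are progressively measurable for the augmented filtration of $(W_s-W_t)_{s\geq t}$. Among them, $\mcS^2_t$ consists of the continuous real processes with square integrable supremum, $\mcS^2_{t,i}$ of the non-decreasing elements of $\mcS^2_t$ that start at $0$, and $\mcH^2_t$ of the $\R^d$-valued processes with $\E\int_t^T|Z_s|^2ds<\infty$.
\item A solution to \eqref{eq:syst} is a family of triples $(Y^{t,x},Z^{t,x},K^{t,x})\in\mcS^2_t\times\mcH^2_t\times\mcS^2_{t,i}$, indexed by $(t,x)\in Q$, such that $\bar Y\in\Pi^g_c$ and \eqref{eq:syst} holds.
\end{itemize}

\subsection{Assumptions}
To describe the non-locality of $f$, we attach to each $(t,x)\in Q$ a non-empty set $\mcP(t,x)$ of probability measures on $\R^n$, and put
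\begin{align*}
\mcN g(t,x):=\sup_{\mu\in\mcP(t,x)}\int g\,d\mu .
\end{align*}
We suppose that this is finite for Borel functions $g$ of polynomial growth. For $\varphi\in\Pi^g$ we write $\mcN\varphi(t,x)$ for the value at $g=\varphi(t,\cdot)$. The supremum in \eqref{eq:reach} corresponds to the Dirac masses in a ball. The following assumption is in force throughout.

\begin{ass}\label{ass:basic}
\begin{enumerate}[i)]
\item The coefficients $a:Q\to\R^n$ and $\sigma:Q\to\R^{n\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.
\item $U$ is a non-empty compact metric space, and $\Gamma:Q\times U\to\R^n$ and $\ell:Q\times U\to[0,\infty)$ are continuous.
\item $\psi$ is continuous and of polynomial growth, and $\psi(x)\geq\psi(\Gamma(T,x,b))-\ell(T,x,b)$ for all $x$ and $b$.
\item The real number $f(t,x,g,z)$ is defined for $(t,x,z)\in Q\times\R^d$ and Borel functions $g$ of polynomial growth. We have $f(\cdot,\cdot,0,0)\in\Pi^g$ and, for some $k_f>0$,
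\begin{align*}
|f(t,x,g,z)-f(t,x,\tilde g,\tilde z)|\leq k_f\big(\mcN|g-\tilde g|(t,x)+|z-\tilde z|\big).
\end{align*}
The function $f^\varphi(t,x,z):=f(t,x,\varphi(t,\cdot),z)$ is continuous whenever $\varphi\in\Pi^g_c$.
\end{enumerate}
\end{ass}

A driver that is given only for continuous $g$, as in \cite{P23}, extends to Borel $g$ with the same constant $k_f$: take the infimum of $f(t,x,\tilde g,z)+k_f\mcN|g-\tilde g|(t,x)$ over continuous $\tilde g$ of polynomial growth. The next assumption holds trivially when $\ell>0$.

\begin{ass}[No free loop]\label{ass:loop}
There are no $t\in[0,T]$, bounded sequence $(x_j)$ in $\R^n$ and sequence $(b_j)$ in $U$ such that $x_{j+1}=\Gamma(t,x_j,b_j)$ and $\ell(t,x_j,b_j)=0$ for all $j$.
\end{ass}

\begin{defn}\label{def:weight}
A \emph{weight} is a function $w\in C^{1,2}(Q)$ with $w\geq1$ such that $w\to\infty$ as $|x|\to\infty$, uniformly in $t$, both $w$ and $\mcN w$ have polynomial growth, and, for some $C_w>0$,
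\begin{align}\label{eq:weight}
\mcA w+C_ww\geq20k_f\big(\mcN w+|\sigma^\top\nabla w|\big),\qquad w(t,\Gamma(t,x,b))-w(t,x)\leq C_w\ell(t,x,b).
\end{align}
\end{defn}

The second inequality permits outward impulses, provided that their cost pays for the increase in $w$.

\subsection{Viscosity solutions}
Local extrema are always taken relative to $Q$.

\begin{defn}\label{def:visc}
\begin{enumerate}[a)]
\item Let $F$ be an extended real-valued function on $Q\times\R^d$. A locally bounded u.s.c.\ (resp.\ l.s.c.) function $v$ is an \emph{$F$-subsolution} (resp.\ \emph{$F$-supersolution}) if
\begin{align*}
\min\big\{v(t,x)-\mcM v(t,x),\ \mcA\phi(t,x)-F(t,x,\sigma^\top\nabla\phi(t,x))\big\}\leq0\quad(\text{resp.}\geq0)
\end{align*}
whenever $\phi\in C^{1,2}(Q)$ and $v-\phi$ has a local maximum (resp.\ minimum) at a point $(t,x)$ with $t<T$.
\item A function $v\in\Pi^g$ is a \emph{viscosity solution} to \eqref{eq:qvi} if $v^*$ is an $(f^v)^*$-subsolution, $v_*$ is an $(f^v)_*$-supersolution, and $v^*(T,\cdot)=v_*(T,\cdot)=\psi$.
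\end{enumerate}
\end{defn}

For continuous $v$ all envelopes can be dropped, and we recover the notion used in \cite{P23}.

The operator $\mcM$ is monotone. Since $U$ is compact, it preserves both kinds of semi-continuity as well as locally uniform convergence. A supersolution satisfies $v\geq\mcM v$ at every point $(t,x)$ with $t<T$. Indeed, the minimizers of $v+j|\cdot-(t,x)|^2$ over a compact neighborhood tend to $(t,x)$ as $j\to\infty$, and $\mcM v\leq v\leq v(t,x)$ holds at these minimizers for large $j$.

\subsection{Reflected BSDEs and obstacle problems}
By a \emph{local driver} we mean a continuous function $F:Q\times\R^d\to\R$ that is $k_f$-Lipschitz in $z$ and satisfies $F(\cdot,0)\in\Pi^g$. The following results are contained in Sections 3--5 and 8 of \cite{EKPPQ}.

\begin{thm}[El Karoui et al.\ \cite{EKPPQ}]\label{thm:EK}
Let $F$ be a local driver and let $h\in\Pi^g_c$ satisfy $h(T,\cdot)\leq\psi$. For each $(t,x)\in Q$, exactly one triple $(Y,Z,K)\in\mcS^2_t\times\mcH^2_t\times\mcS^2_{t,i}$ satisfies
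\begin{align}\label{eq:rbsde}
\begin{cases}
Y_s=\psi(X^{t,x}_T)+\int_s^TF(r,X^{t,x}_r,Z_r)dr-\int_s^TZ_rdW_r+K_T-K_s,\quad s\in[t,T],\\
Y_s\geq h(s,X^{t,x}_s),\quad s\in[t,T],\qquad\int_t^T(Y_s-h(s,X^{t,x}_s))dK_s=0.
\end{cases}
\end{align}
We have $Y_s=v(s,X^{t,x}_s)$ for a function $v=:\mcR(F,h)\in\Pi^g_c$, which is a viscosity solution to
\begin{align*}
\min\{v-h,\ \mcA v-F(\cdot,\sigma^\top\nabla v)\}=0,\qquad v(T,\cdot)=\psi.
\end{align*}
The map $h\mapsto\mcR(F,h)$ is non-decreasing. If obstacles $h_j$ as above converge to $h$ locally uniformly, with a common polynomial bound, then $\mcR(F,h_j)\to\mcR(F,h)$ pointwise.
\end{thm}

We use the theorem for continuous obstacles that are polynomially bounded only from above. This is harmless. Any solution dominates the solution without reflection, so $h$ may be truncated from below by a polynomial that $Y$ never meets. As usual, the viscosity inequalities extend from $t>0$ to $t=0$ by perturbing the test function with $\pm\eps/t$.

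\section{The case of a local driver}\label{sec:local}
In this section, the next one and the appendix, Assumption~\ref{ass:loop} holds and $w$ is a fixed weight. Put $c:=C_w+20k_f+1+11k_f^2$ and $\eta_0:=e^{-cT}/(20C_w)$, and let $\mcW$ be the family of functions
\begin{align*}
\omega_{\eta,B}(t,x):=e^{c(T-t)}(\eta w(t,x)+B),\qquad 0<\eta\leq\eta_0,\quad B\geq0.
\end{align*}
Each of them is comparable to $w$. A Borel function $\varphi$ belongs to $\Pi^w$ if and only if for every $\eta$ there is a $B$ with $|\varphi|\leq\omega_{\eta,B}$. We say that $\omega\in\mcW$ \emph{controls} the local driver $F$ if
\begin{align*}
|\psi|\leq\omega(T,\cdot)\qquad\text{and}\qquad|F(\cdot,0)|\leq\omega+k_f\mcN\omega.
\end{align*}
This property is preserved when $B$ is increased. Our aim in this section is the following result.

\begin{thm}\label{thm:local}
Let $F$ be a local driver such that, for every $\eta\in(0,\eta_0]$, some $\omega_{\eta,B}$ controls $F$. Then
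\begin{align}\label{eq:qvi-local}
\min\{v-\mcM v,\ \mcA v-F(\cdot,\sigma^\top\nabla v)\}=0,\qquad v(T,\cdot)=\psi,
\end{align}
has a unique viscosity solution $v$ in $\Pi^w$. It is continuous, it satisfies $v=\mcR(F,\mcM v)$, and $|v|\leq\omega$ for every $\omega\in\mcW$ that controls $F$.
\end{thm}

\subsection{Two preliminary estimates}
\begin{lem}\label{lem:omega}
Every $\omega\in\mcW$ satisfies
\begin{align}
&\mcA\omega\geq(1+11k_f^2)\omega+20k_f\big(\mcN\omega+|\sigma^\top\nabla\omega|\big),\label{eq:omega-pde}\\
&\omega(t,\Gamma(t,x,b))-\omega(t,x)\leq\tfrac1{20}\ell(t,x,b).\label{eq:omega-imp}
\end{align}
In particular, $\mcA\omega>0$ and $\mcM\omega\leq\omega$.
\end{lem}

\begin{proof}
We have $\mcA\omega=c\omega+e^{c(T-t)}\eta\mcA w$ and $\mcN\omega=e^{c(T-t)}(\eta\mcN w+B)$. Hence \eqref{eq:weight} gives
\begin{align*}
\mcA\omega\geq(c-C_w-20k_f)\omega+20k_f\big(\mcN\omega+|\sigma^\top\nabla\omega|\big),
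\end{align*}
which is \eqref{eq:omega-pde}. Inequality \eqref{eq:omega-imp} follows from the choice of $\eta_0$.
\end{proof}

\begin{lem}\label{lem:bound}
Suppose that $\omega$ controls $F$. If $h$ is continuous, $h\leq\omega$ and $h(T,\cdot)\leq\psi$, then $|\mcR(F,h)|\leq\omega$.
\end{lem}

\begin{proof}
Let $(Y,Z,K)$ solve \eqref{eq:rbsde} and put $X:=X^{t,x}$. Write $F(s,X_s,Z_s)=F(s,X_s,0)+\vartheta_s\cdot Z_s$ with $|\vartheta|\leq k_f$, and let $\bbQ$ be the measure under which $W^\bbQ:=W-\int_t^\cdot\vartheta_sds$ is a Brownian motion. Its density is square integrable, so $\int ZdW^\bbQ$ is a $\bbQ$-martingale. For every stopping time $\tau$ with values in $[t,T]$ we get
\begin{align*}
Y_t=\E^\bbQ\Big[Y_\tau+K_\tau+\int_t^\tau F(s,X_s,0)ds\Big].
\end{align*}
By It\^o's formula and \eqref{eq:omega-pde}, the non-negative process $\omega(s,X_s)+\int_t^s|F(r,X_r,0)|dr$ is a local $\bbQ$-supermartingale, and hence a supermartingale. Taking $\tau=T$ gives $Y_t\geq-\omega(t,x)$. For $\tau:=\inf\{s\geq t:Y_s=h(s,X_s)\}\wedge T$ we have $K_\tau=0$ and $Y_\tau\leq\omega(\tau,X_\tau)$, which gives $Y_t\leq\omega(t,x)$.
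\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Fix $\omega^0\in\mcW$ that controls $F$, and define
\begin{align*}
v_0:=-\omega^0,\qquad v_j:=\mcR(F,\mcM v_{j-1}),\quad j\geq1.
\end{align*}
By induction, Assumption~\ref{ass:basic}.iii) and the two lemmas show that the sequence is well defined, and that $|v_j|\leq\omega$ for all $j\geq1$ and every $\omega$ that controls $F$. In particular $v_1\geq v_0$, so the sequence is non-decreasing. Its limit $v$ is l.s.c., equals $\psi$ at time $T$ and obeys the same bounds. Therefore $v,v^*\in\Pi^w$.

By monotonicity, the lower and upper half-relaxed limits of $(v_j)$ are $v$ and $v^*$; see \cite[Section 6]{CIL} for this method of Barles and Perthame. Suppose that $v^*-\phi$ has a strict local maximum at $(t,x)$, where $t<T$ and $v^*(t,x)>\mcM v^*(t,x)$. Along a subsequence, $v_j-\phi$ has local maxima at points $(t_j,x_j)\to(t,x)$ with $v_j(t_j,x_j)\to v^*(t,x)$. Since $\mcM v_{j-1}\leq\mcM v^*$ and $\mcM v^*$ is u.s.c., we have $v_j>\mcM v_{j-1}$ at $(t_j,x_j)$ for large $j$. Thus $\mcA\phi\leq F(\cdot,\sigma^\top\nabla\phi)$ at $(t_j,x_j)$, and in the limit at $(t,x)$. This shows that $v^*$ is an $F$-subsolution. The same argument with minima, together with the limit of $v_j\geq\mcM v_{j-1}$, shows that $v$ is an $F$-supersolution.

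Next we prove that
\begin{align}\label{eq:terminal}
v^*(T,\cdot)\leq\psi\vee\mcM v^*(T,\cdot).
\end{align}
Fix $x_0$ and a number $M>\psi(x_0)\vee\mcM v^*(T,x_0)$. Choose $r\in(0,T)$ so that $\psi\vee\mcM v^*\leq M$ on the cylinder $D:=[T-r,T]\times\{|x-x_0|\leq r\}$, and put $\phi(t,x):=M+A|x-x_0|^2+A'(T-t)$. Taking first $A$ and then $A'$ large, we obtain $\mcA\phi>F(\cdot,\sigma^\top\nabla\phi)$ on $D$, and $\phi\geq\omega^0$ where $|x-x_0|=r$ or $t=T-r$. A positive maximum of $v_j-\phi$ over $D$ would be attained at an interior point where $v_j>M\geq\mcM v_{j-1}$. This contradicts the subsolution property of $v_j$. Hence $v\leq\phi$ on $D$, so $v^*(T,x_0)\leq M$, and \eqref{eq:terminal} follows.

Proposition~\ref{prop:comp} with $\eps=0$ now gives $v^*\leq v$. Thus $v$ is a continuous solution to \eqref{eq:qvi-local}. By Dini's theorem, $v_j\to v$ and hence $\mcM v_j\to\mcM v$ locally uniformly, so $v=\mcR(F,\mcM v)$ by Theorem~\ref{thm:EK}. Finally, any two solutions in $\Pi^w$ are bounded in absolute value by some $\omega$ that controls $F$, and Proposition~\ref{prop:comp} shows that they coincide.\qed

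\section{The general setting}\label{sec:general}
We return to the non-local driver $f$.

\begin{thm}\label{thm:general}
Let Assumptions~\ref{ass:basic} and~\ref{ass:loop} hold, and let $w$ be a weight such that $\psi$ and $f(\cdot,\cdot,0,0)$ belong to $\Pi^w$. Then \eqref{eq:qvi} has a unique viscosity solution $v$ in $\Pi^w$, and $v$ is continuous. The system \eqref{eq:syst} has a unique solution with $\bar Y\in\Pi^w_c$, and $Y^{t,x}_s=v(s,X^{t,x}_s)$ for $s\in[t,T]$.
\end{thm}

\begin{proof}
Let $\varphi\in\Pi^w_c$. Since $|f^\varphi(\cdot,0)|\leq|f(\cdot,\cdot,0,0)|+k_f\mcN|\varphi|$, the function $f^\varphi$ is a local driver, and it is controlled by every member of $\mcW$ that dominates $|\psi|$, $|f(\cdot,\cdot,0,0)|$ and $|\varphi|$. So Theorem~\ref{thm:local} applies with $F=f^\varphi$. We denote the solution by $\Phi(\varphi)\in\Pi^w_c$.

Fix $\omega\in\mcW$ that dominates $|\psi|$ and $|f(\cdot,\cdot,0,0)|$, and put $\|\varphi\|:=\sup_Q|\varphi|/\omega$. The closed unit ball of $\Pi^w_c$ is complete in this norm, and $\Phi$ maps it into itself. If $\varphi,\tilde\varphi\in\Pi^w$ have norm at most one, then \eqref{eq:omega-pde} gives
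\begin{align}\label{eq:f-diff}
|f^\varphi-f^{\tilde\varphi}|\leq k_f\|\varphi-\tilde\varphi\|\,\mcN\omega\leq\eps\mcA\omega,\qquad\text{where }\eps:=\tfrac1{20}\|\varphi-\tilde\varphi\|\leq\tfrac1{10}.
\end{align}
For continuous $\varphi$ and $\tilde\varphi$ we apply Proposition~\ref{prop:comp} in both directions and obtain
\begin{align*}
\|\Phi(\varphi)-\Phi(\tilde\varphi)\|\leq10\eps=\tfrac12\|\varphi-\tilde\varphi\|.
\end{align*}
Hence $\Phi$ has a fixed point $v$, which is a continuous viscosity solution to \eqref{eq:qvi}.

Let $\tilde v\in\Pi^w$ be another viscosity solution. Enlarge $\omega$ so that $\|\tilde v\|\leq1$ as well, and put $\eps:=\|v-\tilde v\|/20$. The functions $f^v\pm\eps\mcA\omega$ are continuous, so by \eqref{eq:f-diff} both envelopes of $f^{\tilde v}$ lie between them. Thus $\tilde v^*$ is an $(f^v+\eps\mcA\omega)$-subsolution and $\tilde v_*$ is an $(f^v-\eps\mcA\omega)$-supersolution. Proposition~\ref{prop:comp} with $F=f^v$ gives $\tilde v^*\leq v+10\eps\omega$, and with $F=f^v-\eps\mcA\omega$ it gives $v\leq\tilde v_*+10\eps\omega$. Therefore $\|v-\tilde v\|\leq\frac12\|v-\tilde v\|$, and $\tilde v=v$.

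Since $v=\mcR(f^v,\mcM v)$, the solutions to \eqref{eq:rbsde} with $F=f^v$ and $h=\mcM v$ solve \eqref{eq:syst} and have the stated form. Conversely, a solution to \eqref{eq:syst} with $\bar Y\in\Pi^w_c$ satisfies $\mcM\bar Y\leq\bar Y$ and $\bar Y=\mcR(f^{\bar Y},\mcM\bar Y)$. By Theorem~\ref{thm:EK}, $\bar Y$ is a viscosity solution to \eqref{eq:qvi}. So $\bar Y=v$, and the triples are then determined by \eqref{eq:rbsde}.
\end{proof}

\begin{cor}\label{cor:power}
Let Assumptions~\ref{ass:basic} and~\ref{ass:loop} hold, let $q>0$ and put $w_q(x):=(1+|x|^2)^{q/2}$. Suppose that
\begin{align*}
\mcN w_q\leq Cw_q,\qquad w_q(\Gamma(t,x,b))-w_q(x)\leq C\ell(t,x,b),
\end{align*}
and that $\psi$ and $f(\cdot,\cdot,0,0)$ are $o(|x|^q)$, uniformly in $t$. Then \eqref{eq:qvi} and \eqref{eq:syst} have unique solutions of growth $o(|x|^q)$.
\end{cor}

\begin{proof}
The linear growth of $a$ and $\sigma$ gives $|\mcL w_q|+|\sigma^\top\nabla w_q|\leq Cw_q$, so $w_q$ is a weight.
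\end{proof}

The first hypothesis holds for every $q$ when the driver is a Lipschitz function of terms such as $g(2x)$, $\int g\,d\mu$ or $\int g(x+x')\mu(dx')$, where $\mu$ has moments of all orders. The second holds with $q=1$ for translations $\Gamma=x+b$ with $\ell\geq\delta|b|$ for some $\delta>0$.

\begin{rem}\label{rem:loop}
Assumption~\ref{ass:loop} is necessary for uniqueness in $\Pi^w$ at every time $t_0<T$. Suppose that it fails at $t_0$ along $(x_j,b_j)$, and that $v$ is a continuous solution. Then $v(t_0,x_j)$ is non-increasing, so $v(t_0,\cdot)$ is constant on the compact set $S$ of limit points of $(x_j)$. From each point of $S$ some impulse of zero cost leads into $S$. Hence $\tilde v:=v+\mathbf 1_{\{t_0\}\times S}$ satisfies $\tilde v\leq\mcM\tilde v$ on $\{t_0\}\times S$. Since $\tilde v^*=\tilde v$, $\tilde v_*=v$ and $(f^{\tilde v})_*\leq f^v\leq(f^{\tilde v})^*$, it is a second, discontinuous, viscosity solution.
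\end{rem}

\section{The exact range of non-locality}\label{sec:exact}
Let $R,G:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $R(r)\geq r$ and $G(r)\geq r$. We say that the data $(a,\sigma,U,\Gamma,\ell,\psi,f)$ have \emph{reach $(R,G)$} if Assumption~\ref{ass:basic} holds with
\begin{align*}
\mcN g(t,x)=\sup_{|x'|\leq R(|x|)}g(x'),\qquad|\Gamma(t,x,b)|\leq G(|x|),\qquad\inf\ell>0.
\end{align*}
The criterion is expressed in the variable $y=\log|x|$, so we put
\begin{align*}
\rho(y):=\log R(e^y),\qquad\gamma(y):=\log G(e^y).
\end{align*}
For a parameter $\nu\geq e^2$ we define, with $\inf\emptyset=\infty$,
\begin{align*}
A_\nu:=\{y\geq0:\gamma(y)-y\geq e^{-\nu}\},\qquad m_\nu(y):=\sqrt\nu\wedge\inf\{\nu(y-y'):y'\in A_\nu,\ y'\leq y\}.
\end{align*}
Note that $m_\nu$ vanishes on $A_\nu$ and that $m_\nu(y)-\nu y$ is non-increasing. The \emph{crossing cost} of a compact interval $I\subset[0,\infty)$ is
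\begin{align*}
c_\nu(I):=\inf\Big\{k\log\nu+\int_{I\setminus\bigcup_{i=1}^k[s_i,\rho(s_i)]}m_\nu(y)dy\ :\ k\geq0,\ s_1,\ldots,s_k\geq0\Big\}.
\end{align*}
Informally, it measures how hard it is for a reward of size $e^\nu$ to be felt across $I$. Each use of the driver costs $\log\nu$, and diffusion costs $\sqrt\nu$ per unit length. The set $A_\nu$, on which impulses make affordable progress, is crossed for free, and diffusion is cheaper immediately to its right.

\begin{thm}\label{thm:exact}
For any fixed $n,d\geq1$ and $T>0$, the following statements are equivalent.
\begin{enumerate}[a)]
\item For every $\beta>0$,
\begin{align}\label{eq:C}
\lim_{\alpha\downarrow0}\ \liminf_{\nu\to\infty}\ \frac{c_\nu([\alpha\nu,\beta\nu])}{\nu}=\infty.
\end{align}
\item For all data with reach $(R,G)$, the QVI \eqref{eq:qvi} has a unique viscosity solution $v$ in $\Pi^g$, this solution is continuous, and \eqref{eq:syst} has a unique solution, which satisfies $Y^{t,x}_s=v(s,X^{t,x}_s)$.
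\item For all data with reach $(R,G)$, the QVI \eqref{eq:qvi} has at least one viscosity solution in $\Pi^g$.
\end{enumerate}
\end{thm}

The limit in $\alpha$ exists by monotonicity. Clearly b) implies c). We prove the other two implications in turn.

\subsection{Sufficiency}
We construct weights of arbitrarily high polynomial growth, one scale at a time.

\begin{lem}\label{lem:h}
Let $\nu\geq e^2$ and $L>0$, and let $I=[y_-,y_+]\subset[0,\infty)$ satisfy $c_\nu(I)\geq4L+\log\nu$. Then there is a smooth non-decreasing function $h:\R\to[0,L]$, equal to $0$ on $(-\infty,y_--1]$ and to $L$ on $[y_++1,\infty)$, such that for all $y\geq0$,
\begin{align*}
h'(y)\leq\sqrt\nu,\qquad h''(y)\leq\nu,\qquad h(\rho(y))-h(y)\leq\log\nu+1,\qquad h(\gamma(y))-h(y)\leq3\sqrt\nu e^{-\nu}.
\end{align*}
\end{lem}

\begin{proof}
Put $y_0:=y_-$. As long as $y_{i-1}<y_+$ and $\int_{y_{i-1}}^{y_+}m_\nu\geq\log\nu$, let $s_i$ be the first point with $\int_{y_{i-1}}^{s_i}m_\nu=\log\nu$, and put $I_i:=[y_{i-1},s_i)$ and $y_i:=\rho(s_i)$. Since $m_\nu\leq\sqrt\nu$, the procedure stops after a finite number $N$ of steps. Using the intervals $[s_i,\rho(s_i)]$ in the definition of $c_\nu$ gives $c_\nu(I)\leq(2N+1)\log\nu$. Hence $N\log\nu\geq2L$.

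Let $g(y):=m_\nu(y)\wedge\nu(y-y_{i-1})$ for $y\in I_i$, $i=1,\ldots,N$, and $g:=0$ elsewhere. Then $0\leq g\leq m_\nu$, and $g(y)-\nu y$ is non-increasing on $\R$. On $I_i$ we have $g=m_\nu$ except in an initial piece of length at most $\nu^{-1/2}$. Therefore $\int_{I_i}g\geq\log\nu-1\geq\frac12\log\nu$, and $\int g\geq L$. After multiplying $g$ by a constant in $(0,1]$, we may assume that $\int g=L$. Put $h_0(y):=\int_{-\infty}^yg$.

Let $y\geq0$. If $i$ is the first index with $y\leq s_i$, then $\rho(y)\leq y_i$, so $[y,\rho(y))$ meets no $I_j$ with $j\neq i$. If there is no such index, then $g=0$ on $[y,\infty)$. In both cases $h_0(\rho(y))-h_0(y)\leq\log\nu$. Since $\gamma$ is non-decreasing, every $y'$ with $y\leq y'\leq\gamma(y)-e^{-\nu}$ belongs to $A_\nu$, where $g=0$. Hence $h_0(\gamma(y))-h_0(y)\leq\sqrt\nu e^{-\nu}$.

Let $h$ be the convolution of $h_0$ with a smooth probability density supported in $[-e^{-\nu},e^{-\nu}]$. Then $0\leq h'\leq\sqrt\nu$, $h''\leq\nu$ and $|h-h_0|\leq\sqrt\nu e^{-\nu}\leq\frac12$, and the lemma follows.
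\end{proof}

\begin{proof}[Proof that a) implies b)]
Fix data with reach $(R,G)$ and a number $p>0$. We look for a weight of the form
\begin{align*}
w(t,x)=1+\Theta(t,y),\qquad y:=\log(|x|\vee1),
\end{align*}
where $\Theta\in C^{1,2}([0,T]\times\R)$ is non-negative, non-decreasing in $y$, and independent of $y$ for $y\leq1$. Because $a$ and $\sigma$ have linear growth, there is a constant $\Lambda>0$, depending only on $a$, $\sigma$ and $k_f$, such that every $w$ of this form satisfies
\begin{align}\label{eq:radial}
\mcL w+20k_f\big(\mcN w+|\sigma^\top\nabla w|\big)\leq20k_f+\Lambda\big(\Theta_y+(\Theta_{yy})^++\Theta(t,\rho(y))\big).
\end{align}
Put $\kappa:=4\Lambda$, $\eps:=1/(2\kappa T+2)$ and $\beta:=\eps/(p+1)$. By \eqref{eq:C} there are $\alpha\in(0,\beta)$ and an integer $\nu_0$ such that, for $\nu\geq\nu_0$, Lemma~\ref{lem:h} applies with $I=[\alpha\nu,\beta\nu]$ and $L=(\kappa T+2)\nu$. Call the resulting function $h_\nu$. We take $\nu_0$ so large that $\alpha\nu_0\geq2$ and $\sqrt{e\nu}\leq\eps\nu$ for $\nu\geq\nu_0$, and define
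\begin{align*}
\Theta^\nu(t,y):=\exp\big(\eps(h_\nu(y)-\nu-\kappa\nu t)\big),\qquad\Theta:=\sum_{\nu=\nu_0}^\infty\Theta^\nu.
\end{align*}
By the choice of $\eps$ and $L$,
\begin{align}\label{eq:size}
\Theta^\nu\leq e^{\nu/2}\ \text{ everywhere},\qquad\Theta^\nu\leq e^{-\eps\nu}\ \text{ if }y\leq\alpha\nu-1,\qquad\Theta^\nu\geq e^{\eps\nu}\ \text{ if }y\geq\beta\nu+1.
\end{align}
On a set where $y$ is bounded above, all but finitely many terms equal $e^{-\eps\nu(1+\kappa t)}$. So the series can be differentiated term by term, and $\Theta$ is of the required type.

For $y\geq0$, Lemma~\ref{lem:h} and $\eps\leq\frac12$ give
\begin{align*}
\Theta^\nu_y\leq\eps\nu\Theta^\nu,\qquad\Theta^\nu_{yy}\leq2\eps\nu\Theta^\nu,\qquad\Theta^\nu(t,\rho(y))\leq(e\nu)^\eps\Theta^\nu\leq\eps\nu\Theta^\nu,
\end{align*}
while $-\Theta^\nu_t=4\Lambda\eps\nu\Theta^\nu$. Summing over $\nu$, we see that the right-hand side of \eqref{eq:radial} is at most $20k_f-w_t$. This proves the first inequality in \eqref{eq:weight}. The second follows from $\inf\ell>0$ and
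\begin{align*}
w(t,\Gamma(t,x,b))-w(t,x)\leq\Theta(t,\gamma(y))-\Theta(t,y)\leq\sum_{\nu\geq\nu_0}e^{\nu/2}\cdot3\sqrt\nu e^{-\nu}<\infty.
\end{align*}
By \eqref{eq:size}, both $w$ and $\mcN w$ are at most
\begin{align*}
1+\sum_{\nu\geq\nu_0}\nu\Theta^\nu(t,y)\leq C+\sum_{\nu_0\leq\nu\leq(y+1)/\alpha}\nu e^{\nu/2}\leq Ce^{y/\alpha},
\end{align*}
so they have polynomial growth. For large $|x|$, the term with $\nu=\lfloor(y-1)/\beta\rfloor$ shows that $w\geq|x|^{p+1}/C$.

Thus $w$ is a weight, and $\Pi^w$ contains all Borel functions bounded by a multiple of $1+|x|^p$. For large $p$, Theorem~\ref{thm:general} gives existence, continuity and the representation. Any two functions in $\Pi^g$ belong to a common space $\Pi^w$ of this kind, so the same theorem gives both uniqueness statements.
\end{proof}

\subsection{Necessity}
We reverse the construction above. From a solution to one explicit equation we extract a function with essentially the properties listed in Lemma~\ref{lem:h}. Its total increase then bounds the crossing cost from below.

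\begin{proof}[Proof that c) implies a)]
Fix $\beta>0$ and $\lambda>0$, and choose $p\geq2$ with $p\beta>2+\lambda T/2$. Let $U$ be the closed unit ball of $\R^n$, and take
\begin{gather*}
a(t,x)=\lambda x,\qquad\sigma(t,x)=\sqrt{2\lambda}\,xe_1^\top,\qquad\Gamma(t,x,b)=G(|x|)b,\qquad\ell=1,\qquad\psi=0,\\
f(t,x,g,z)=|x|^p+\sup_{|x'|\leq R(|x|)}|g(x')|.
\end{gather*}
These data have reach $(R,G)$. The operator $\mcL=\lambda(x\cdot\nabla)^2$ acts as $\lambda\partial_y^2$ on functions of $y=\log|x|$.

\smallskip\noindent\emph{Step 1: a lower bound for the solution.} Let $\tilde v\in\Pi^g$ be a viscosity solution and put $v:=\tilde v_*$. For each $b\in U$, the function $f^{\tilde v}$ dominates the l.s.c.\ function $|x|^p+v(t,R(|x|)b)^+$. Hence, for $t<T$,
\begin{align}\label{eq:model}
\mcA v\geq|x|^p+\sup_{|x'|\leq R(|x|)}v(t,x')^+,\qquad\sup_{|x'|\leq G(|x|)}v(t,x')\leq v(t,x)+1,
\end{align}
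the first inequality in the viscosity sense. Choose $q>p$ with $|v|\leq C(1+|x|^{q-1})$. For $\eta>0$, the function
\begin{align*}
\phi(t,x):=(T-t)|x|^p-\eta e^{(\lambda q^2+1)(T-t)}(1+|x|^q)
\end{align*}
satisfies $\mcA\phi<|x|^p$. The difference $v-\phi$ attains its minimum over $Q$, and by \eqref{eq:model} it can do so only at $t=T$, where it is positive. Letting $\eta\to0$ gives
\begin{align}\label{eq:lower}
v(t,x)\geq(T-t)|x|^p\geq0.
\end{align}

\smallskip\noindent\emph{Step 2: a stationary inequality.} For $\nu\geq e^2$, put $E(t):=e^{\lambda\nu(t-T/2)}$ and
\begin{align*}
V(y):=1\wedge\min\big\{E(t)(1+e^{-2\nu}v(t,x)):0\leq t\leq T/2,\ |x|=e^y\big\},\qquad y\in\R.
\end{align*}
This function is l.s.c.\ and takes values in $[E(0),1]$. We claim that if $\phi\in C^2(\R)$ and $V-\phi$ has a local minimum at $y$, then
\begin{align}\label{eq:stat}
\lambda\big(\nu V(y)-\phi''(y)\big)\geq V(y')-V(y)\qquad\text{for all }y'\leq\rho(y).
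\end{align}
We may assume that $\phi(y)=V(y)$. If $V(y)=1$, then $\phi$ has a local maximum at $y$, and the claim is clear. Otherwise the minimum defining $V(y)$ is attained at a point $(t,x)$, and $t<T/2$ because $v\geq0$. The function $(s,\xi)\mapsto e^{2\nu}(\phi(\log|\xi|)/E(s)-1)$ then touches $v$ from below at $(t,x)$. For $|x'|=e^{y'}$, \eqref{eq:model} gives
\begin{align*}
\lambda\big(\nu V(y)-\phi''(y)\big)\geq E(t)e^{-2\nu}\big(v(t,x')-v(t,x)\big)\geq V(y')-V(y),
\end{align*}
as claimed. Taking $y'=y$ shows that $V''\leq\nu V$ in the viscosity sense.

\smallskip\noindent\emph{Step 3: properties of $H:=\log V$.} We show that
\begin{enumerate}[(i)]
\item $H$ is $\sqrt\nu$-Lipschitz;
\item $H(y)-\nu y^2/2$ is concave;
\item $H(y')-H(y)\leq1+\log(1+3\lambda\nu)$ whenever $y'\leq\rho(y)$;
\item $H(y')-H(y)\leq e^{-2\nu}$ whenever $y'\leq\gamma(y)$.
\end{enumerate}
For (i), fix $y_0$ and let $\phi(y):=V(y_0)e^{-\sqrt\nu|y-y_0|}$. The function $V-\phi$ vanishes at $y_0$ and is positive for large $|y|$. At a negative minimum we would have $\phi''=\nu\phi>\nu V$, which is impossible. So $V\geq\phi$, and (i) follows since $y_0$ was arbitrary.

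For (ii), the inequality $V''\leq\nu V$ gives $H''+(H')^2\leq\nu$, and hence $H''\leq\nu$, in the viscosity sense. This is equivalent to the stated concavity.

For (iii), put $y_0:=y+\nu^{-1/2}$ and let $y_1$ minimize $V+\nu V(y_0)(\cdot-y_0)^2$ over $\R$. Then $V(y_1)\leq V(y_0)$ and $|y_1-y_0|\leq\nu^{-1/2}$. In particular $y_1\geq y$, so $y'\leq\rho(y_1)$. By \eqref{eq:stat} at $y_1$ and (i),
\begin{align*}
V(y')\leq(1+\lambda\nu)V(y_1)+2\lambda\nu V(y_0)\leq(1+3\lambda\nu)V(y_0)\leq e(1+3\lambda\nu)V(y).
\end{align*}

For (iv), the second inequality in \eqref{eq:model} and $v\geq0$ give
\begin{align*}
1+e^{-2\nu}v(t,x')\leq(1+e^{-2\nu})(1+e^{-2\nu}v(t,x))\qquad\text{if }|x'|\leq G(|x|).
\end{align*}
Therefore $V(y')\leq(1+e^{-2\nu})V(y)$.

\smallskip\noindent\emph{Step 4: the crossing cost.} Let $h(y):=e^\nu\int_y^{y+e^{-\nu}}H(s)ds$. This is a $C^1$ function, and (i) gives $|h-H|\leq1$ and $h'\leq\sqrt\nu$. By (ii), $h'(y)-\nu y$ is non-increasing, and by (iv), $h'\leq e^{-\nu}$ on $A_\nu$. Together these facts yield
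\begin{align*}
h'\leq m_\nu+e^{-\nu}.
\end{align*}
If $s\leq y\leq y'\leq\rho(s)$, then $y'\leq\rho(y)$. So (iii) gives $h(y')-h(y)\leq2\log\nu$ once $\nu$ is large in terms of $\lambda$.

Let $0<\alpha<\beta\wedge(1/q)$ and $I:=[\alpha\nu,\beta\nu]$. The part of $I$ covered by $k$ intervals $[s_i,\rho(s_i)]$ splits into at most $k$ non-overlapping intervals, each contained in one of them. Integrating $h'$ over these and over the rest of $I$, and taking the infimum over covers, we find for large $\nu$ that
\begin{align}\label{eq:rise}
h(\beta\nu)-h(\alpha\nu)\leq2c_\nu(I)+\beta\nu e^{-\nu}.
\end{align}
On the other hand, \eqref{eq:lower} and the choice of $p$ give $V(\beta\nu)=1$ for large $\nu$. Also $v(0,x)\leq e^{2\nu}$ for $|x|=e^{\alpha\nu}$ and large $\nu$, so $V(\alpha\nu)\leq2e^{-\lambda\nu T/2}$. The left-hand side of \eqref{eq:rise} is therefore at least $\lambda\nu T/2-3$, and
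\begin{align*}
\liminf_{\nu\to\infty}\frac{c_\nu([\alpha\nu,\beta\nu])}{\nu}\geq\frac{\lambda T}4.
\end{align*}
Since $\lambda$ was arbitrary, \eqref{eq:C} follows.
\end{proof}

\subsection{Explicit thresholds}
\begin{cor}\label{cor:regular}
Condition \eqref{eq:regular} implies the statements of Theorem~\ref{thm:exact}. If $R(r)/r$ and $G(r)/r$ are monotone for large $r$, then it is equivalent to them.
\end{cor}

\begin{proof}
Condition \eqref{eq:regular} says that $\rho(y)-y=o(\log y)$ and that $\gamma(y)-y=O(e^{-my})$ for every $m$. Assume this, and let $0<\alpha<\beta$. For large $\nu$ the set $A_\nu$ does not meet $[\alpha\nu/2,\infty)$, so $m_\nu=\sqrt\nu$ on $[\alpha\nu,\beta\nu]$. The intervals $[s,\rho(s)]$ with $0\leq s\leq\beta\nu$ have length $o(\log\nu)$, uniformly in $s$. Thus the cost per unit length tends to infinity on both the covered and the uncovered part, which gives \eqref{eq:C}.

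Now assume the monotonicity. Suppose that $\rho(y_j)-y_j\geq\theta\log y_j$ for some $\theta>0$ and $y_j\uparrow\infty$. Then $\rho(y)-y$ is eventually non-decreasing. For $\alpha\in(0,1)$ and $\nu=y_j/\alpha$ with $j$ large, the interval $[\alpha\nu,\nu]$ is covered by at most $1+\nu/(\theta\log y_j)$ intervals $[s,\rho(s)]$. So for $\beta=1$ the left-hand side of \eqref{eq:C} is at most $1/\theta$.

Suppose instead that $\gamma(y_j)-y_j\geq e^{-my_j}$ for some $m>0$ and $y_j\uparrow\infty$. We may assume that $y_1\geq0$ and that $\gamma(y)-y$ is monotone on $[y_1,\infty)$. Then $[y_1,y_j]\subset A_\nu$ for $\nu=my_j$. So for $\beta=1/m$ the left-hand side of \eqref{eq:C} is zero.
\end{proof}

The choice $R(r)=G(r)=r\vee K_\Gamma$ recovers \cite[Theorem 4.5]{P23}.

\begin{rem}
Without monotonicity, \eqref{eq:regular} is far from necessary. Suppose that $\rho(y)=\gamma(y)=y$ on intervals $[y_j,2y_j]$, where $y_j\uparrow\infty$ and $y_{j+1}\leq My_j$. An interval $[s,\rho(s)]$ meets $[y_j,2y_j]$ in at most one point, and $m_\nu=\sqrt\nu$ on $[y_j+1,2y_j]$. For $\alpha=\beta/(2M)$ and large $\nu$, the interval $[\alpha\nu,\beta\nu]$ contains some $[y_j,2y_j]$, so its crossing cost is at least $\sqrt\nu(\alpha\nu-1)$. Hence \eqref{eq:C} holds however $R$ and $G$ behave in between. For instance, both may equal $r^2$ along a sequence tending to infinity.
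\end{rem}

Theorem~\ref{thm:exact} shows that existence fails beyond the thresholds. For the following two model rates, uniqueness fails too.

\begin{prop}\label{prop:nonunique}
Suppose that, for some $r_0\geq3$, either
\begin{enumerate}[i)]
\item $G(r)\geq r+r^{-m}$ for all $r\geq r_0$, where $m\geq0$, or
\item $R(r)\geq r(\log r)^\theta$ for all $r\geq r_0$, where $\theta>0$.
\end{enumerate}
Then there are data with reach $(R,G)$ for which \eqref{eq:qvi} has two viscosity solutions in $\Pi^g_c$.
\end{prop}

\begin{proof}
We take $a=0$, $\sigma=0$, $\psi=0$, $\ell=1$ and a one-point set $U$. In both cases the zero function will be a solution.

i) Let $f=0$, $q:=m+1$ and $\Gamma(t,x,b):=\min\{G(|x|),(|x|^q+1)^{1/q}\}e_1$. Then $|\Gamma|^q\leq|x|^q+1$, with equality for $|x|\geq r_0$. The function
\begin{align*}
v(t,x):=\big(|x|^q-r_0^q-(T-t)^{-1}\big)^+,\qquad v(T,\cdot):=0,
\end{align*}
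is continuous and non-increasing in $t$. It satisfies $v\geq\mcM v$, with equality on its support. It is therefore a second solution.

ii) We adapt Tychonoff's construction for the heat equation \cite{Tych}. Put $R_0(r):=r(\log r)^\theta$, choose $r_1\in(r_0,R_0(r_0))$, and let $\zeta:[0,\infty)\to[0,1]$ be continuous with $\zeta=0$ on $[0,r_0]$ and $\zeta=1$ on $[r_1,\infty)$. Take
\begin{align*}
\Gamma(t,x,b):=x,\qquad f(t,x,g,z):=\zeta(|x|)\,g\big(R_0(|x|\vee r_0)e_1\big).
\end{align*}
The obstacle is never active, so \eqref{eq:qvi} reduces to $-v_t=f^v$ with $v(T,\cdot)=0$. The intervals $J_1:=[r_1,R_0(r_0)]$ and $J_{j+1}:=R_0(J_j)$ are disjoint and tend to infinity. Choose continuous functions $\xi_j$ supported in $J_j$, with $\xi_1\not\equiv0$ and $\xi_{j+1}\circ R_0=\xi_j$ on $[r_0,\infty)$. With $\phi(s):=e^{-1/s}$ for $s>0$ and $\phi(0):=0$, the locally finite sum
\begin{align*}
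v(t,x):=\sum_{j\geq1}\xi_j(|x|)\,\phi^{(j)}(T-t)
\end{align*}
is a non-zero continuous solution. Cauchy's estimates give $|\phi^{(j)}|\leq C^j(j!)^2$ on $[0,\infty)$. The left endpoints $r_j$ of $J_j$ satisfy $r_{j+1}=r_j(\log r_j)^\theta$. This gives first $\log r_j\geq j/C$ and then $r_j\geq C^{-j}(j!)^\theta$. Hence $|v|\leq C|x|^{3/\theta}$.
\end{proof}

In example i) with $m=0$, the function $w_1$ of Corollary~\ref{cor:power} is a weight and $v=O(w_1)$. So the growth condition $o(w)$ in Theorem~\ref{thm:general} cannot be relaxed to $O(w)$.

\appendix
\section{Comparison of viscosity solutions in the local framework}
Here we fix $\omega\in\mcW$ and a continuous function $F:Q\times\R^d\to\R$ that is $k_f$-Lipschitz in $z$ and satisfies
\begin{align}\label{eq:F-upper}
F(\cdot,0)\leq\omega+k_f\mcN\omega.
\end{align}
From Section~\ref{sec:local} we use only Lemma~\ref{lem:omega}. The first step is to perturb a supersolution so that both of its inequalities improve.

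\begin{lem}\label{lem:strict}
Let $v$ be an $F$-supersolution with $|v|\leq\omega$ and $v(T,\cdot)=\psi$, and let $0<\eps\leq\frac14$. Then there is an l.s.c.\ function $\hat v$ with $v+2\eps\omega\leq\hat v\leq v+10\eps\omega$ such that
\begin{align}\label{eq:strict-imp}
\hat v(t,\Gamma(t,x,b))-\hat v(t,x)\leq\frac{1+\eps/2}{1+\eps}\,\ell(t,x,b)\qquad\text{on }Q\times U,
\end{align}
and $\hat v$ is an $F_\eps$-supersolution, where
\begin{align*}
F_\eps(\cdot,z):=F(\cdot,z)+\eps\mcA\omega+\frac{\eps}{8\omega}\Big(\big(|z|-2|\sigma^\top\nabla\omega|\big)^+\Big)^2.
\end{align*}
\end{lem}

\begin{proof}
Put $\theta(s):=s^2/2+2s-8$ and $\chi(s):=s+\eps\theta(s)$. The function $\chi$ is increasing on $[-2,\infty)$, and $\chi([-1,2])\supset[-1,1]$. On $[-1,2]$ we have
\begin{align*}
-10\leq\theta\leq-2,\qquad1\leq\theta'\leq4,\qquad1+\eps\leq\chi'\leq2,\qquad s\chi'-\chi=\eps(8+s^2/2)\in[8\eps,10\eps].
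\end{align*}
On the convex cone $\{(p,q):q>0,\ |p|\leq q\}$ define $\Xi(p,q):=q\chi^{-1}(p/q)$, and put $\hat v:=\Xi(v,\omega)$. Then $\hat v$ is l.s.c.\ and $\hat v-v=-\eps\omega\theta(\hat v/\omega)$, which gives the two bounds. With $s=\chi^{-1}(p/q)$,
\begin{align*}
0<\Xi_p=\frac1{\chi'(s)}\leq\frac1{1+\eps},\qquad0<\Xi_q=\frac{s\chi'(s)-\chi(s)}{\chi'(s)}\leq\frac{10\eps}{1+\eps}.
\end{align*}
An impulse increases $v$ by at most $\ell$; at time $T$ this is Assumption~\ref{ass:basic}.iii). By \eqref{eq:omega-imp}, it increases $\omega$ by at most $\ell/20$. As $\ell\geq0$, the mean value theorem gives \eqref{eq:strict-imp}. In particular, $\hat v\geq\mcM\hat v$.

Let $\phi\in C^{1,2}(Q)$ touch $\hat v$ from below at $(t,x)$, with $t<T$. Then $\tilde\phi:=\omega\chi(\phi/\omega)$ touches $v$ from below at the same point. At this point, write
\begin{align*}
s:=\phi/\omega\in[-1,2],\qquad z:=\sigma^\top\nabla\phi,\qquad\zeta:=\sigma^\top\nabla\omega,\qquad\xi:=z-s\zeta,
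\end{align*}
and suppress $(t,x)$ in $F$. The chain rule gives
\begin{align*}
\sigma^\top\nabla\tilde\phi=z+\eps\big(\theta'(s)\xi+\theta(s)\zeta\big),\qquad\mcA\tilde\phi=\chi'(s)\mcA\phi-\eps\Big(8+\frac{s^2}2\Big)\mcA\omega-\frac{\eps|\xi|^2}{2\omega}.
\end{align*}
We insert this in $\mcA\tilde\phi\geq F(\sigma^\top\nabla\tilde\phi)$ and subtract $\chi'(s)F(z)=F(z)+\eps\theta'(s)F(z)$. Using $F(z)\leq F(0)^++k_f|\xi|+2k_f|\zeta|$, we obtain
\begin{align*}
\frac{\chi'(s)}\eps\big(\mcA\phi-F(z)\big)&\geq8\mcA\omega+\frac{|\xi|^2}{2\omega}-k_f\big(4|\xi|+10|\zeta|\big)-4\big(F(0)^++k_f|\xi|+2k_f|\zeta|\big)\\
&\geq8\mcA\omega+\frac{|\xi|^2}{4\omega}-64k_f^2\omega-18k_f|\zeta|-4F(0)^+\\
&\geq2\mcA\omega+\frac{|\xi|^2}{4\omega}.
\end{align*}
The second line uses $8k_f|\xi|\leq|\xi|^2/(4\omega)+64k_f^2\omega$, and the third uses \eqref{eq:omega-pde} and \eqref{eq:F-upper}. Since $\chi'(s)\leq2$ and $|\xi|\geq(|z|-2|\zeta|)^+$, we conclude that $\mcA\phi\geq F_\eps(z)$.
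\end{proof}

\begin{prop}\label{prop:comp}
Let $0\leq\eps<\frac14$. Let $v\in\Pi^w$ be an $F$-supersolution with $|v|\leq\omega$ and $v(T,\cdot)=\psi$. Let $u\in\Pi^w$ be an $(F+\eps\mcA\omega)$-subsolution with $u(T,\cdot)\leq\psi\vee\mcM u(T,\cdot)$. Then $u\leq v+10\eps\omega$.
\end{prop}

\begin{proof}
Take $\eps'\in(\eps,\frac14]$, and let $\hat v$ be given by Lemma~\ref{lem:strict} with $\eps'$ in place of $\eps$. It suffices to prove that $u\leq\hat v$ and then let $\eps'\downarrow\eps$. Suppose that $\mu:=\sup_Q(u-\hat v)>0$. The function $u-\hat v$ is u.s.c., and $u-\hat v\leq u-v-2\eps'\omega\to-\infty$ as $|x|\to\infty$. So the set $S$ of its maximizers is non-empty and compact.

\smallskip\noindent\emph{Step 1: a maximizer at which the obstacle is inactive.} Suppose that $(t,x)\in S$ and $u(t,x)\leq\mcM u(t,x)$. Choose $b$ attaining the supremum in $\mcM u(t,x)$, and put $x':=\Gamma(t,x,b)$. By \eqref{eq:strict-imp},
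\begin{align*}
u(t,x')-\hat v(t,x')\geq\mu+\frac{\eps'/2}{1+\eps'}\,\ell(t,x,b).
\end{align*}
Hence $\ell(t,x,b)=0$ and $(t,x')\in S$. By Assumption~\ref{ass:loop}, this step cannot be repeated forever. So there is $(\bar t,\bar x)\in S$ with $u(\bar t,\bar x)>\mcM u(\bar t,\bar x)$. We have $\bar t<T$, since otherwise $u\leq\psi\leq\hat v$ at this point.

\smallskip\noindent\emph{Step 2: doubling the variables.} Let $\mcO\subset[0,T)\times\R^n$ be a compact cylinder that is a neighborhood of $(\bar t,\bar x)$ in $Q$, and put $\pi(t,x):=|t-\bar t|^2+|x-\bar x|^4$. For $j\geq1$ and a number $i_j\geq j$, let $(t_j,x_j,s_j,y_j)$ maximize
\begin{align*}
u(t,x)-\pi(t,x)-\hat v(s,y)-\frac j2|x-y|^2-\frac{i_j}2|t-s|^2
\end{align*}
over $\mcO\times\mcO$. The point $(\bar t,\bar x)$ is the only maximizer of $u-\pi-\hat v$. By the usual penalization argument \cite[Section 3]{CIL}, both $(t_j,x_j)$ and $(s_j,y_j)$ tend to $(\bar t,\bar x)$, while $j|x_j-y_j|^2\to0$ and $u(t_j,x_j)\to u(\bar t,\bar x)$. Since $\mcM u$ is u.s.c., we have $u>\mcM u$ at $(t_j,x_j)$ for large $j$.

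The quantity $i_j|t_j-s_j|^2$ has a bound that is independent of $j$ and $i_j$. By uniform continuity on $\mcO$, we can therefore choose $i_j$ so large that
\begin{align*}
\Delta_j:=|a(t_j,x_j)-a(s_j,y_j)|+|\sigma(t_j,x_j)-\sigma(s_j,y_j)|\leq C|x_j-y_j|+1/j.
\end{align*}
Put $p_j:=i_j(t_j-s_j)$, $q_j:=j(x_j-y_j)$ and $z_j:=\sigma^\top(s_j,y_j)q_j$. Then $j\Delta_j^2\to0$ and $|q_j|\Delta_j\to0$.

We apply the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} to $u-\pi$ and $\hat v$, in all $n+1$ variables, on the locally compact set $[0,T)\times\R^n$. It provides a limiting superjet of $u-\pi$ at $(t_j,x_j)$ and a limiting subjet of $\hat v$ at $(s_j,y_j)$. Both have first-order part $(p_j,q_j)$, and the spatial blocks $M_j$ and $N_j$ of their second-order parts satisfy
\begin{align*}
\xi^\top M_j\xi-\tilde\xi^\top N_j\tilde\xi\leq3j|\xi-\tilde\xi|^2\qquad\text{for all }\xi,\tilde\xi\in\R^n.
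\end{align*}
The viscosity inequalities pass to these limiting jets, because the drivers are continuous and $\mcM u$ is u.s.c. Since $\pi_t$, $\nabla\pi$ and $D^2\pi$ tend to zero at $(t_j,x_j)$, and $\sigma^\top(t_j,x_j)q_j-z_j\to0$, we get
\begin{align*}
-p_j-a(t_j,x_j)\cdot q_j-\tfrac12\trace\big(\sigma\sigma^\top(t_j,x_j)M_j\big)&\leq F(t_j,x_j,z_j)+\eps\mcA\omega(t_j,x_j)+o(1),\\
-p_j-a(s_j,y_j)\cdot q_j-\tfrac12\trace\big(\sigma\sigma^\top(s_j,y_j)N_j\big)&\geq F_{\eps'}(s_j,y_j,z_j).
\end{align*}
The second left-hand side exceeds the first by at most $|q_j|\Delta_j+Cj\Delta_j^2=o(1)$. Hence
\begin{align*}
(\eps'-\eps)\mcA\omega(\bar t,\bar x)+\frac1C\big((|z_j|-C)^+\big)^2\leq F(t_j,x_j,z_j)-F(s_j,y_j,z_j)+o(1).
\end{align*}
The right-hand side is at most $C+2k_f|z_j|$, so the quadratic term forces $(z_j)$ to be bounded. By continuity of $F$, the right-hand side then tends to zero. This contradicts $\mcA\omega>0$.
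\end{proof}

\end{document}
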